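# A short proof of the Sander–Yorke cascade theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sander and Yorke proved that, in a generic one-parameter family of maps, an imbalance between the periodic orbits entering and leaving a parameter interval forces period-doubling cascades. We give a simpler proof of the full theorem, based on a factorization $x-g^2(x)=L\,(x-g(x))$. Cramer's rule shows that near a period doubling the nonflip orbits form the two edges of a quadrant, and it orients them at the same time. The proof uses no fixed point index theory, no rotation numbers and no list of stability diagrams.

## 1. The theorem

We use the definitions of [SY1]. Let $M$ be a smooth $d$-manifold without boundary, let $F:\mathbb R\times M\to M$ be smooth, and put $f_\lambda=F(\lambda,\cdot)$. An *orbit* is a parameter value $\lambda$ together with a periodic orbit of $f_\lambda$. *Period* means least period. The distance between two orbits is their Hausdorff distance plus the distance between their parameters.

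For an orbit $P$ of period $p$, let $A_P$ be the derivative of $f_\lambda^p$ at one of its points. The eigenvalues of $P$ are those of $A_P$.

- $P$ is a *flip* orbit if it has an odd number of eigenvalues below $-1$ and none equal to $-1$. So $P$ is *nonflip* exactly when $\det(I+A_P)\ge0$.
- If $P$ is hyperbolic and nonflip, its index is $\phi(P)=\operatorname{sign}\det(I-A_P)$.
- If $P$ is not hyperbolic, it is a *bifurcation orbit*.

The family is *generic* if every bifurcation orbit is a generic saddle-node, a generic period doubling, or a generic Hopf bifurcation whose eigenvalues are not roots of unity. Section 3 lists the properties we use.

A *component* is a connected component of the space of nonflip orbits. Let $m$ be the smallest period in a component. A *cascade* is a half-open arc in that component whose set of periods is $\{m,2m,4m,\dots\}$, and which has no proper connected subset with this set of periods.

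Let $U=[\lambda_0,\lambda_1]\times M$ and $\partial U=\{\lambda_0,\lambda_1\}\times M$, where $\lambda_0<\lambda_1$. A hyperbolic nonflip orbit in $\partial U$ is an *entry orbit* if $(\lambda,\phi)$ is $(\lambda_0,+1)$ or $(\lambda_1,-1)$. Otherwise it is an *exit orbit*. A cascade is *essentially in $U$* if all but finitely many of its bifurcation orbits are in $U$.

**Theorem A** ([SY1, Theorem 2]). *Let $F$ be generic. Suppose that all orbits in $\partial U$ are hyperbolic and that all orbits in $U$ lie in one compact set. Let there be $K$ entry orbits and $J$ exit orbits, where $K$ and $J$ are not both infinite.*

1. *If $J<K$, then all but at most $J$ entry orbits lie in distinct components, each containing a cascade that is essentially in $U$. If $K<J$, the same holds for all but at most $K$ exit orbits.*
2. *If $J=0$ or $K=0$, then each component that meets $\partial U$ contains exactly one orbit in $\partial U$ and exactly one cascade that is essentially in $U$.*

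Call a path $h$ of nonflip orbits *positive* if the following holds whenever $h(s)$ is hyperbolic: near $s$, the parameter $\lambda\circ h$ is strictly increasing if $\phi(h(s))=1$ and strictly decreasing if $\phi(h(s))=-1$. Most of the work for Theorem A lies in the next statement, which we also prove.

**Theorem B** ([SY1, Theorem 1], up to the choice of sign). *If $F$ is generic, every component $C$ is a line or a circle. There is a positive path $h:\mathbb R\to C$ that is a homeomorphism or a universal covering, respectively.*

## 2. Earlier proofs and what is new

The method of following an oriented curve of nonflip orbits is due to Mallet-Paret and Yorke [MY]. Yorke and Alligood [YA] applied it to cascades with at most one unstable direction. Franks [F] used the Lefschetz formula to obtain connected families with periods $2^kp$ under a parity hypothesis. Signed counts of orbits are known to be homotopy invariant [CMY, GG], but these counts alone give neither arcs nor distinct components.

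The only proof of Theorem A that I know is the one in [SY1], which is summarized with a variation in [SY2]. I keep its last step, in which one follows the curve. What is new is the proof of Theorem B.

| Task | In [SY1, SY2] | Here |
|---|---|---|
| Find the local arc | Read it from the bifurcation diagram, type by type | One factorization; saddle-node and Hopf orbits are treated like hyperbolic ones |
| Orient it | A second case analysis, using invariance of the fixed point indices of $f^p$ and $f^{2p}$ [SY1] or stability on the center manifold [SY2] | Differentiate the equation of the arc |
| Exclude long orbits near non-Hopf orbits | Taken from the local theory of hyperbolic points and center manifolds | One direct estimate |
| Exclude them from the component of a Hopf orbit | Follow the rotation number as the parameter varies | Use only that the periodic points on each invariant circle have a common period |

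In particular, we never ask on which side of a bifurcation the new orbits lie, or whether they are stable.

The outside tools are the inverse function theorem and the fact that a connected metrizable one-manifold without boundary is a line or a circle. As in [SY1], we also use the invariant circles of a generic Hopf bifurcation. They appear once, in the second half of Lemma 3.

Several ingredients are classical. Identity (1) below is an exact form of an approximation of Shub and Sullivan [SS]. In dimension one it is the familiar division of $x-g^n(x)$ by $x-g(x)$. Lemma 1 is the "virtual period" observation of [CMY]. Orienting a level curve by a Jacobian is the standard device of degree theory [Mi], and the estimate in Lemma 3 is a cone argument.

## 3. The factorization

Fix an orbit $P$ of period $p$, a point $z_*=(\lambda_*,x_*)$ on it, and a chart at $x_*$. For $z=(\lambda,x)$ near $z_*$ write

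$$g=f_\lambda^p,\qquad v(z)=x-g(x),\qquad A=A_P.$$

The symbol $D$ denotes the derivative in $x$ alone.

An orbit close to $P$ visits small disjoint neighborhoods of the points of $P$ in cyclic order. So it has period $np$ for some $n$, and its points near $x_*$ form one $g$-orbit of period $n$. Conversely, for fixed $n$, the orbit through a solution $z$ of $g^n(x)=x$ depends continuously on $z$.

We use genericity only through the following textbook properties (see [R] and [K, Chapters 4–5]).

**(G1)** On the unit circle, $A$ has either no eigenvalue, or only a simple eigenvalue $1$, or only a simple eigenvalue $-1$, or only a simple conjugate pair that are not roots of unity. The last is the Hopf case.

**(G2)** The differential of $v$ has rank $d$ at $z_*$, so $\{v=0\}$ is locally a smooth curve. If $-1$ is an eigenvalue of $A$, then $\det(I+Dg)$ has a simple zero at $z_*$ along this curve.

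**(G3)** All other orbits of period $p$ or $2p$ near $P$ are hyperbolic.

**(G4)** In the Hopf case, $x_*$ has a neighborhood $V$ with the following property. For $\lambda$ near $\lambda_*$, all non-fixed periodic orbits of $g$ contained in $V$ lie on one invariant circle $\Gamma_\lambda$, on which $g$ is a homeomorphism without fixed points. The circle exists only for $\lambda$ strictly on one side of $\lambda_*$, and it shrinks to $x_*$ as $\lambda\to\lambda_*$.

Properties (G1) and (G2) are among the defining conditions of the three bifurcations. Their nondegeneracy conditions ensure (G3), which we need only to know that bifurcation orbits do not accumulate in a component. Property (G4) is the Neimark–Sacker theorem on the center manifold.

Now write $x-g^n(x)=\sum_{j<n}\big(g^j(x)-g^j(x-v)\big)$. The fundamental theorem of calculus gives, near $z_*$,

$$x-g^n(x)=L_n(z)\,v(z),\qquad L_n(z)=\sum_{j=0}^{n-1}\int_0^1 D(g^j)(x-\tau v)\,d\tau. \tag{1}$$

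Where $v=0$, we have $L_n=I+Dg+\dots+(Dg)^{n-1}$.

**Lemma 1.** *If orbits of one fixed period converge to an orbit $P$ of a different period, then $-1$ is an eigenvalue of $P$.*

*Proof.* The fixed period is $np$ with $n>1$. By (1), there are points tending to $z_*$ at which $L_nv=0$ and $v\neq0$. So $I+A+\dots+A^{n-1}$ is singular, and $A$ has an eigenvalue $\mu\neq1$ with $\mu^n=1$. By (G1), $\mu=-1$. ∎

## 4. The local arc and its orientation

**Lemma 2.** *Every nonflip orbit $P$ is an interior point of a positively parametrized arc of nonflip orbits. This arc contains all nonflip orbits of period $p$ or $2p$ sufficiently close to $P$.*

*Proof.* For a tuple of functions $u=(u_1,\dots,u_k)$, write $[du]=du_1\wedge\dots\wedge du_k$. Let $\Omega=d\lambda\wedge[dx]$. When $k=d$, we have $d\lambda\wedge[du]=\det(Du)\,\Omega$.

In each of two cases we find a small compact arc of points $z$, with $z_*$ in its interior, that represents each of the required orbits once. The map from this arc to the space of orbits is continuous and injective, so it is an embedding.

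**Case 1: $\det(I+A)>0$.** By Lemma 1, no orbit near $P$ has period $2p$. The nearby orbits of period $p$ are nonflip and correspond to the points of the curve $v=0$. By (G2), we can complete $v$ to local coordinates $(b,v)$. Then

$$\det(I-Dg)\,\Omega=d\lambda\wedge[dv]=\frac{\partial\lambda}{\partial b}\;db\wedge[dv].$$

Both $\Omega$ and $db\wedge[dv]$ are volume forms. So there is a constant $\sigma=\pm1$ with $\phi=\sigma\operatorname{sign}(\partial\lambda/\partial b)$ at all hyperbolic orbits of the curve. The parameter $s=\sigma b$ makes the curve positive.

**Case 2: $\det(I+A)=0$.** Choose the chart so that $A=\operatorname{diag}(-1,A')$. Put $w=x-g^2(x)$ and $L=L_2$, so that

$$w=Lv,\qquad L(z_*)=\operatorname{diag}(0,\,I+A').$$

Let $L'$ be $L$ without its first row and column. It is invertible near $z_*$, by (G1). Define

$$t=v_1,\qquad b=\det L,\qquad y=(w_2,\dots,w_d).$$

If $d=1$, omit $y$ and read $\det L'=1$.

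*These are local coordinates centered at $z_*$.* At $z_*$ we have $dw=L\,dv$. Hence the common kernel of $dt$ and $dy$ is the kernel of $dv$, which is the tangent line of the curve $v=0$. On that curve $b=\det(I+Dg)$, so $db$ is nonzero on the tangent line by (G2).

*The orbits.* Cramer's rule for the first unknown in $Lv=w$ reads

$$tb=(\det L')\,w_1+c_2w_2+\dots+c_dw_d, \tag{2}$$

where the $c_j$ are cofactors of $L$. So $w=0$ if and only if $y=0$ and $tb=0$. That is, the fixed points of $g^2$ form the $b$-axis and the $t$-axis.

On the $b$-axis we have $v_1=0$ and $L'(v_2,\dots,v_d)=y=0$, so $v=0$. These points give orbits of period $p$, which are nonflip exactly when $b\ge0$.

The points of the $t$-axis with $t\ne0$ give orbits of period $2p$. These are nonflip, because $\det(I+D(g^2))$ is close to

$$\det(I+A^2)=|\det(I+iA)|^2>0.$$

Each such orbit has two points $x$ and $g(x)$ near $x_*$. The function $v$ takes opposite values at them, so exactly one has $t>0$.

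The required orbits are therefore represented, once each, by the two edges of a quadrant:

$$y=0,\qquad t\ge0,\qquad b\ge0,\qquad tb=0.$$

*The orientation.* Differentiating (2) at a point where $w=0$ gives $d(tb)\wedge[dy]=(\det L')\,[dw]$. Wedging with $d\lambda$ gives

$$\Big(t\frac{\partial\lambda}{\partial t}-b\frac{\partial\lambda}{\partial b}\Big)\,dt\wedge db\wedge[dy]=\det L'\cdot\det\big(I-D(g^2)\big)\,\Omega .$$

At a hyperbolic orbit on either edge, the last determinant has sign $\phi$. For $t>0$ this is the definition of $\phi$. For $b>0$ it follows from $\det(I-(Dg)^2)=b\det(I-Dg)$. So there is one constant $\sigma=\pm1$ such that, on both edges,

$$\phi=\sigma\operatorname{sign}\Big(t\frac{\partial\lambda}{\partial t}-b\frac{\partial\lambda}{\partial b}\Big).$$

Parametrize the two edges by $s=\sigma(t-b)$. Then $d\lambda/ds$ has sign $\phi$ at every hyperbolic orbit, so the arc is positive. ∎

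## 5. Orbits of longer period

**Lemma 3.** *If $P$ is not a Hopf orbit, then every orbit near $P$ has period $p$ or $2p$. If $P$ is a Hopf orbit in a component $C$, then every orbit of $C$ near $P$ has period $p$.*

*Proof.* **Suppose $P$ is not a Hopf orbit.** By (G1), there is an $A^2$-invariant splitting $E^s\oplus E^c\oplus E^u$ with $\dim E^c\le1$ and $A^2=I$ on $E^c$. Choose norms on the summands, and $0<\varepsilon<\frac12$, so that $A^2$ multiplies lengths by at most $1-2\varepsilon$ on $E^s$ and by at least $1+2\varepsilon$ on $E^u$. Use the maximum norm on the sum. Work in a convex neighborhood of $z_*$ on which $\|D(g^2)-A^2\|\le\varepsilon$.

Suppose $g^2$ has a non-fixed periodic orbit $(x_j)$ there. The differences $e_j=x_{j+1}-x_j$ are nonzero and periodic, and they sum to zero over a period. Since $|e_{j+1}-A^2e_j|\le\varepsilon|e_j|$, their three parts satisfy

$$|e^s_{j+1}|\le(1-\varepsilon)|e_j|,\qquad |e^c_{j+1}-e^c_j|\le\varepsilon|e_j|,\qquad |e^u_{j+1}|\ge(1+2\varepsilon)|e^u_j|-\varepsilon|e_j|.$$

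Say that a part *leads* at $j$ if its norm equals $|e_j|$.

- If $e^u$ leads at $j$, then $|e^u_{j+1}|\ge(1+\varepsilon)|e_j|$, so it also leads at $j+1$. Then $|e_j|$ grows forever, which is impossible. So $e^u$ never leads.
- If $e^c$ leads at $j$, then $e^c_{j+1}$ has the same sign as $e^c_j$, and $|e^c_{j+1}|\ge(1-\varepsilon)|e_j|\ge|e^s_{j+1}|$. So it also leads at $j+1$. Then all the $e^c_j$ have one sign and cannot sum to zero.

Hence $e^s$ always leads, and $|e_j|$ shrinks forever, a contradiction. So the only periodic orbits of $g^2$ in this neighborhood are fixed points, as required.

**Suppose $P$ is a Hopf orbit in $C$.** Take a closed ball $B$ about $P$ in the space of all orbits. Make it so small that (G4) applies to its members, and that none of its members of period $p$ has eigenvalue $-1$. Call the members of $B$ of period greater than $p$ *satellites*.

A circle homeomorphism without fixed points preserves cyclic order. It therefore acts as a cyclic shift on every finite invariant set, and all its periodic points have the same period. Thus (G4) gives:

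$$\text{Satellites with the same parameter have the same period.} \tag{3}$$

Since the circles shrink to $x_*$, there is a $\delta>0$ such that the set $W$ of satellites with $|\lambda-\lambda_*|\le\delta$ lies in the interior of $B$.

All orbits near a given $R\in W$ are satellites, since their periods are multiples of that of $R$. In fact they have the same period as $R$. If $1$ is an eigenvalue of $R$, this follows from the first half of the proof and Lemma 1. Otherwise the implicit function theorem continues $R$, with the same period, to all nearby parameters, and (3) applies.

For $q>p$, let $W_q$ be the set of members of $W$ of period $q$. A limit of members of $W_q$ cannot have period $p$, by Lemma 1. So it lies in $W$, and then in $W_q$ by the last paragraph. Thus $W_q$ is closed. By the same paragraph, $W_q$ is open unless it has a member with $\lambda=\lambda_*\pm\delta$. By (3), that happens for at most two values of $q$.

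The connected set $C$ contains $P\notin W$, so it misses every $W_q$ that is both open and closed. The at most two remaining sets $W_q$ are closed, so they miss a neighborhood of $P$. Hence $C$ contains no satellite near $P$. ∎

## 6. Proofs of the theorems

**Proof of Theorem B.** For $P\in C$, the arc of Lemma 2 lies in $C$. By Lemma 3, it contains a neighborhood of $P$ in $C$. So $C$ is a connected metrizable one-manifold, hence a line or a circle. Let $h:\mathbb R\to C$ be a homeomorphism or a universal covering.

By Lemma 3 and (G3), the bifurcation orbits of $C$ have no accumulation point in $C$. In particular, hyperbolic orbits are dense in $C$.

Near each $s$, the path $h$ is a monotone reparametrization of an arc from Lemma 2. So near $s$ it is positive in one of its two directions, and by density in only one. This direction is locally constant in $s$, hence constant. Reverse $h$ if necessary. ∎

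**Proof of Theorem A.** Fix a positive $h$ for each component. It crosses $\partial U$ inward at entry orbits and outward at exit orbits. We treat entry orbits. For exit orbits, run $h$ backward.

*Counting.* Call an entry orbit $h(s_0)$ *trapped* if $h(s)\notin\partial U$ for all $s>s_0$. If an entry orbit is not trapped, the next orbit in $\partial U$ along $h$ is an exit orbit. This assignment is injective, since running $h$ backward recovers the entry orbit. So at most $J$ entry orbits are not trapped.

The component of a trapped orbit is a line, and the trapped orbit is its last orbit in $\partial U$. So distinct trapped orbits lie in distinct components.

*The period tends to infinity.* Let $h(s_0)\in C$ be trapped, so that $h(s)$ is in $U$ for all $s\ge s_0$. Let $\pi(s)$ be the period of $h(s)$. Suppose that $\pi(s_k)=n$ for some sequence $s_k\to+\infty$. By compactness, a subsequence of $h(s_k)$ converges to an orbit $P$. This orbit is nonflip: by continuity if its period is $n$, and by Lemma 1 otherwise. Components are closed in the space of nonflip orbits, so $P\in C$. This is impossible, because $h$ is a homeomorphism onto $C$. Hence $\pi(s)\to\infty$ as $s\to+\infty$.

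*The cascade.* By Lemma 3,

$$\text{near each } s, \text{ the function } \pi \text{ takes only the values } \pi(s) \text{ and } 2\pi(s). \tag{4}$$

So $\pi$ is bounded on compact intervals, and its odd part is constant. Let $m=\min\pi$. Every value of $\pi$ then has the form $2^km$. The set $\{\pi=m\}$ is closed by (4) and bounded above. Let $a$ be its maximum.

Every value $2^km$ occurs on $[a,\infty)$. Otherwise, by (4), the sets $\{\pi<2^km\}$ and $\{\pi>2^km\}$ would split this interval into two nonempty relatively open sets. A subinterval on which all these values occur must contain $a$ and be unbounded, so it is all of $[a,\infty)$. Thus $h([a,\infty))$ is a cascade.

The part of this cascade outside $U$ lies in a compact subarc, which contains only finitely many bifurcation orbits. So the cascade is essentially in $U$. This proves part 1.

*The case $J=0$.* Now every nonflip orbit in $\partial U$ is a trapped entry orbit. So a component $C$ that meets $\partial U$ does so exactly once, at $h(s_0)$, and $h(s)$ is outside $U$ for $s<s_0$. We have found one cascade in $C$ that is essentially in $U$.

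Any cascade in $C$ has unbounded periods, so it has the form $h([a',\infty))$ or $h((-\infty,a'])$. In the first case $a'\le a$, because the period $m$ occurs, and minimality gives $a'=a$. In the second case $\pi$ is unbounded as $s\to-\infty$. By (4) and Lemma 1, $\pi$ is locally constant at hyperbolic orbits. So this cascade has infinitely many bifurcation orbits with $s<s_0$, and it is not essentially in $U$. This proves part 2. ∎

## References

[CMY] S.-N. Chow, J. Mallet-Paret and J. A. Yorke, *A periodic orbit index which is a bifurcation invariant*, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 109–131.

[F] J. Franks, *Period doubling and the Lefschetz formula*, Trans. Amer. Math. Soc. 287 (1985), 275–283.

[GG] V. L. Ginzburg and Y. Gören, *Iterated index and the mean Euler characteristic*, arXiv:1311.0547.

[K] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 2nd ed., Springer, 1998.

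[Mi] J. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia, 1965.

[MY] J. Mallet-Paret and J. A. Yorke, *Snakes: oriented families of periodic orbits, their sources, sinks, and continuation*, J. Differential Equations 43 (1982), 419–450.

[R] C. Robinson, *Dynamical Systems: Stability, Symbolic Dynamics, and Chaos*, CRC Press, 1995.

[SS] M. Shub and D. Sullivan, *A remark on the Lefschetz fixed point formula for differentiable maps*, Topology 13 (1974), 189–191.

[SY1] E. Sander and J. A. Yorke, *Period-doubling cascades galore*, Ergodic Theory Dynam. Systems 31 (2011), 1249–1267. Theorem numbers refer to arXiv:0903.3613.

[SY2] E. Sander and J. A. Yorke, *Connecting period-doubling cascades to chaos*, Internat. J. Bifur. Chaos 22 (2012); arXiv:1002.3363.

[YA] J. A. Yorke and K. T. Alligood, *Cascades of period-doubling bifurcations: a prerequisite for horseshoes*, Bull. Amer. Math. Soc. 9 (1983), 319–322.
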